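\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[The critical projection norm]{The critical projection norm in the
complemented subspace problem for unconditional bases}
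\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Acuaviva recently found a diagonal projection, of norm close to one, on an
$\ell_2$-sum of finite-dimensional lattices whose range has no unconditional
basis. We determine, up to logarithmic factors, how fast the norms of the
blocks of such a projection can tend to one. Over both scalar fields there
are counterexamples in which a block acting in dimension $m$ has norm at most
$1+\omega(m)(\log m)/m$, for any prescribed $\omega(m)\to\infty$. The same
bound holds for the $\ell_2$-valued extensions of the blocks. Conversely, if
the $\ell_2$-valued extension of a projection on an $m$-dimensional lattice
has norm $1+o(1/(m\log^3m))$, then its range has a $(1+o(1))$-unconditional
basis.
\end{abstract}
\maketitle

\section{Introduction}

Must a complemented subspace of a Banach space with an unconditional basis
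have an unconditional basis? This question \cite[Problem~1.d.4]{LT} was
answered in the negative by Acuaviva \cite[Theorems~1 and~2]{Ac}. The
counterexample is the range of a projection $P=\diag(P_j)$ on
$(\bigoplus_j\ell_{p_j}^{N_j})_2$, with $\norm P$ as close to one as desired.
The range even fails local unconditional structure in the sense of Dubinsky,
Pe\l czy\'nski and Rosenthal (DPR-lust), although it has the Gordon--Lewis
version (GL-lust). For the history of the problem, see \cite{HT}.

On the positive side, Kalton and Wood \cite{KW} proved that the range of a
contractive projection on a complex space with a $1$-unconditional basis has
a $1$-unconditional basis. A quantitative question lies between these two
results: in a counterexample, how quickly can $\norm{P_j}$ approach one in
terms of the dimension $N_j$? For the real blocks in \cite{Ac}, the estimate
obtained is $1+(\log N_j)^{-1/2+o(1)}$. We improve this to
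$1+N_j^{-1+o(1)}$ and prove a matching converse.

For an operator $T$ on a lattice $X$, let $\norm T_{(2)}$ be the norm of its
$\ell_2$-valued extension, that is, the least $\lambda$ such that
\[
 \Bigl\|\Bigl(\sum_l|Tx_l|^2\Bigr)^{1/2}\Bigr\|
 \leq\lambda\Bigl\|\Bigl(\sum_l|x_l|^2\Bigr)^{1/2}\Bigr\|
\]
for all finite families in $X$. Always $\norm T\leq\norm T_{(2)}$. On
$\ell_p^N$ the two norms agree, by the Marcinkiewicz--Zygmund theorem, so
they agree for the blocks in \cite{Ac}.

\begin{maintheorem}\label{thm:A}
Let $\K\in\{\R,\C\}$, let $\rho>0$, and let $\omega(m)\to\infty$. There are
spaces $X_j$ over $\K$ of dimensions $m_j\to\infty$, with $1$-unconditional
bases, and projections $P_j$ on $X_j$ such that:
\begin{enumerate}
\item $\displaystyle\max\{\norm{P_j}_{(2)},\norm{I-P_j}_{(2)}\}
 \leq1+\min\Bigl\{\frac\rho2,\ \omega(m_j)\frac{\log m_j}{m_j}\Bigr\}$.
\item The space $X=(\bigoplus_jX_j)_2$ is uniformly convex.
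\item If $P=\diag(P_j)$ and $V$ is $PX$, $(I-P)X$ or the dual of either, then
\[
 \chi_{\mathrm{GL}}(V)<1+\rho,\qquad\chi_{\mathrm{DPR}}(V)=\infty.
\]
In particular, $V$ has no unconditional basis and, for $\K=\R$, is not
isomorphic to a Banach lattice.
\end{enumerate}
\end{maintheorem}

Our summands are not $\ell_p$-spaces. In exchange, the projections are very
simple. Each $P_j$ either replaces a vector by its averages over blocks of
equal size, or subtracts those averages.

\begin{maintheorem}\label{thm:B}
There is an absolute constant $c>0$ with the following property. Let $X$ be
a real or complex space of dimension $m\geq2$ with a $1$-unconditional basis,
and let $0<\eta\leq1$. If $P\neq0$ is a projection on $X$ with
\[
 \norm P_{(2)}\leq1+\frac{c\,\eta^7}{m\log^3m},
\]
then $PX$ has a $(1+\eta)$-unconditional basis.
\end{maintheorem}

Together the theorems identify the critical exponent.

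\begin{maincorollary}\label{cor:C}
Fix the scalar field and $a>0$. Consider sequences of projections $P_j$ on
$m_j$-dimensional spaces $X_j$ with $1$-unconditional bases, subject to
$\norm{P_j}_{(2)}\leq1+m_j^{-a}$. If $a>1$, the range of $\diag(P_j)$ in
$(\bigoplus_jX_j)_2$ always has an unconditional basis. If $a<1$, it can fail
DPR-lust.
\end{maincorollary}

Theorem~\ref{thm:B} is a stability theorem of Kalton--Wood type. For
$X=\ell_1^m$, stability independent of the dimension is due to Zippin
\cite{Zi}; Theorem~\ref{thm:A} shows how the dimension must enter in general.
Two points are left open. The first is the logarithmic gap between the
theorems. The second is whether, over $\C$, the ordinary norm can replace
$\norm\cdot_{(2)}$ in Theorem~\ref{thm:B}. Over $\R$ it cannot, by the example
of Benyamini, Flinn and Lewis \cite{BFL}.

\subsection*{Idea of the proof and organisation}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:construction}
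rests on a dimension count. The vectors of mean zero on a block of $s$
coordinates form a space of dimension $s-1$. We define a norm which forces a
good basis to provide $s$ independent vectors on some block, one for each
coordinate. Making a coordinate distinguishable costs only $O(1/s)$ in the
projection norm, and a random graph on $O(\log s)$ blocks makes all the
coordinates distinguishable. The use of randomness to restrict operators
goes back to Gluskin \cite{Gl}. From \cite[Sections~3.5 and~4.3]{Ac} we borrow
the averaging that estimates $\sum_k|t_k-t_k^2|$, the recursive separation of
summands, and the alternation of a projection with its complement. The last
two are used in Section~\ref{sec:lust} to prove Theorem~\ref{thm:A}.

Section~\ref{sec:stability} proves Theorem~\ref{thm:B}. We first replace the
lattice by the family of weighted Euclidean norms in which $P$ is almost
orthogonal. A heat kernel then embeds the coordinates in a Euclidean space
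in such a way that all these weights vary slowly. A random Gram--Schmidt
process gives a basis localised in this embedding, and truncating it gives a
basis that works for every weight.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Lattices and weights}
A finite-dimensional \emph{lattice} is $\K^m$ with a norm for which the unit
vectors $(e_i)$ are $1$-unconditional. Products and moduli are taken
coordinatewise, and functionals act by $y(x)=\sum_iy_ix_i$. For a finite
family we write $\norm{(x_l)_l}=\norm{(\sum_l|x_l|^2)^{1/2}}$.

A \emph{weight} is a vector $w\in(0,\infty)^m$, also regarded as a diagonal
matrix. Put $|x|_w^2=\sum_iw_i|x_i|^2$. The dual norm is $|\cdot|_{1/w}$, and
$|\cdot|_2$ is the unweighted Euclidean norm. Constants in $O(\cdot)$ are
absolute.

\subsection{Local unconditional structure}
A basis $(z_k)$ is \emph{$C$-unconditional} if its multipliers
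$z_k\mapsto\alpha_kz_k$, with $|\alpha_k|\leq1$, have norm at most $C$. The
constant $\chi_{\mathrm{DPR}}(Z)$ is the infimum of those $C$ for which each
finite-dimensional subspace of $Z$ lies in a finite-dimensional subspace with
a $C$-unconditional basis. The constant $\chi_{\mathrm{GL}}(Z)$ is the infimum
of those $C$ for which the inclusion of each finite-dimensional subspace
factors through a finite-dimensional lattice, with product of norms at most
$C$.

Spaces with an unconditional basis, and spaces isomorphic to real Banach
lattices, have $\chi_{\mathrm{DPR}}<\infty$ \cite{FJT}. If $I_Z=BA$ factors
through a space with a $1$-unconditional basis, then
$\chi_{\mathrm{GL}}(Z)\leq\norm A\norm B$ \cite{GL}.

\subsection{Probability conventions}
The symbols $\eps_l,\eps_l'$ denote independent random signs. For scalars,
$\E|\sum\eps_la_l|^4\leq3(\sum|a_l|^2)^2$, and hence
$(\sum|a_l|^2)^{1/2}\leq\sqrt3\,\E|\sum\eps_la_l|$. A space has
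\emph{property $T(r,D)$} if any $r$ of its vectors satisfy
\[
 \E\Bigl\|\sum_{l=1}^r\eps_ly_l\Bigr\|^2\leq D^2\sum_{l=1}^r\norm{y_l}^2.
\]
This property passes to subspaces, quotients and $\ell_2$-sums.

We use McDiarmid's inequality \cite{McD}: if $f$ is a function of independent
variables and changing the $j$th one changes $f$ by at most $d_j$, then
$\mathbb P(f\geq\E f+t)\leq\exp(-2t^2/\sum d_j^2)$.

\section{Construction of the examples}\label{sec:construction}

\subsection{Lattices defined by a graph}
Fix $0<\theta\leq1/2$, $M\geq1$ and integers $r,L,s\geq2$. Put $m=Ls$ and
divide $\{1,\dots,m\}$ into \emph{blocks} $B_1,\dots,B_L$ of size $s$. A
\emph{cell} is either a block or a singleton. Let $G$ be a graph on the
cells in which two cells contained in the same block are never adjacent.

Let $\mathcal M$ be the convex hull of the indicator functions of the cliques
of $G$ with at most $r$ elements, including the empty clique. For
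$\mu\in\mathcal M$, put
\[
 w_\mu=1+M\sum_c\mu_c\one_c,\qquad v_\mu=w_\mu^\theta.
\]
The lattice $X$ is $\K^m$ with the norm
\[
 \norm x=\max_{\mu\in\mathcal M}|x|_{v_\mu}.
\]
Let $Q$ be the projection which averages over each block, and let
$E=(I-Q)X$. Since the cells of a clique are disjoint,
\begin{equation}\label{eq:hilbertian}
 |x|_2\leq\norm x\leq(1+M)^{1/2}|x|_2.
\end{equation}
The function $t\mapsto t^\theta$ is increasing and $1$-Lipschitz on
$[1,\infty)$. Adding first the block term and then the singleton term in
$w_\mu$ therefore gives
\begin{equation}\label{eq:linear}
 v_\mu=1+\sum_c\gamma_c\one_c,\qquad
 0\leq\gamma_c\leq M\mu_c,\qquad\sum_c\gamma_c\leq Mr.
\end{equation}

\begin{lemma}\label{lem:lattice}
The following hold for every graph $G$.
\begin{enumerate}
\item $\norm Q_{(2)},\norm{I-Q}_{(2)}\leq1+M/s$.
\item $\E\norm{\sum_l\eps_lx_l}^2\leq\sqrt3\,\norm{(x_l)_l}^2$ for every
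finite family in $X$.
\item For $x,y\in X$ and $\sigma=\norm x^2+\norm y^2$,
\[
 (\norm{x+y}^4+\norm{x-y}^4)^{1/2}\leq2\sigma,\qquad
 \norm{x+y}^2+\norm{x-y}^2\leq2^{1+\theta}\sigma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On a block $B$ we have $w_\mu(i)=b+M\mu_{\{i\}}$, where $b\geq1$ and
$\sum_{i\in B}\mu_{\{i\}}\leq1$. The average of $v_\mu$ on $B$ is at most
$(b+M/s)^\theta$, and that of $1/v_\mu$ is at most $b^{-\theta}$. The product
of these averages is the squared norm of $Q$ on this block for
$|\cdot|_{v_\mu}$. A nontrivial projection on a Hilbert space has the same
norm as its complement. Since
$\norm{(x_l)_l}^2=\max_\mu\sum_l|x_l|_{v_\mu}^2$, part (i) follows.

This formula also gives $\norm{(x_l)_l}^2\leq\sum_l\norm{x_l}^2$. Put
$q=2/(1-\theta)\in(2,4]$. Let $\mu^l$ attain the norm of $x_l$, let
$(\lambda_l)$ be a probability vector, and put $\mu=\sum_l\lambda_l\mu^l$.
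H\"older's inequality in each coordinate gives
\[
 \sum_l\lambda_l^\theta\norm{x_l}^2
 =\sum_i\sum_l(\lambda_lw_{\mu^l}(i))^\theta|x_l(i)|^2
 \leq\sum_iv_\mu(i)\Bigl(\sum_l|x_l(i)|^q\Bigr)^{2/q}.
\]
Maximising over $(\lambda_l)$, we obtain
$(\sum_l\norm{x_l}^q)^{1/q}\leq\norm{(\sum_l|x_l|^q)^{1/q}}$. Apply this to
all signed sums and use the scalar fourth-moment bound to get (ii). Applied
to $x+y$ and $x-y$, it gives
\[
 (\norm{x+y}^q+\norm{x-y}^q)^{2/q}\leq\norm{(x+y,x-y)}^2
 =2\norm{(x,y)}^2\leq2\sigma,
\]
which implies both inequalities in (iii).
\end{proof}

\subsection{Choosing the graph}
To take a union bound, we replace arbitrary vectors by sparse ones, using
Maurey's empirical method. For $R\geq1$, put $h=\lceil3R^4(1+Mr)^2\rceil$.

\begin{lemma}\label{lem:proxy}
There is a set $\mathcal N\subseteq\K^m$, independent of $G$, consisting of
at most $(m+1)^h$ vectors with at most $h$ nonzero coordinates each, with the
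following property. If $|x|_2\leq R$, there is $\tilde x\in\mathcal N$ with
$\supp\tilde x\subseteq\supp x$ and
\[
 \bigl||x|_{v_\mu}^2-|\tilde x|_{v_\mu}^2\bigr|\leq1
 \qquad(\mu\in\mathcal M).
\]
\end{lemma}

\begin{proof}
Make $h$ independent trials, each selecting the coordinate $i$ with
probability $|x_i|^2/R^2$, and selecting nothing with the remaining
probability. If $i$ is selected $n_i$ times, put $\tilde x_i=R\sqrt{n_i/h}$.
There are at most $(m+1)^h$ vectors of this form.

For a set $c$ of coordinates, $|\one_c\tilde x|_2^2$ has mean
$|\one_cx|_2^2$ and variance at most $R^2|\one_cx|_2^2/h$. Summed over all
cells and the full set, the variances total at most $3R^4/h$. For some
outcome all the corresponding deviations are therefore at most
$R^2\sqrt{3/h}$. Now use \eqref{eq:linear}.
\end{proof}

We call $\tilde x$ a \emph{proxy} for $x$. A \emph{configuration} consists of
a set $\Lambda\subseteq\{1,\dots,L\}$ with $|\Lambda|\geq L/(2h+1)$ and, for
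each $l\in\Lambda$, a cell $c_l\subseteq B_l$, vectors $a_l,b_l\in\mathcal N$
and an integer $0\leq n_l\leq R^2$. We require that
\[
 \supp a_l\subseteq B_l,\qquad|a_l|_2^2\leq2,\qquad
 \supp b_l\cap c_{l'}=\emptyset\qquad(l,l'\in\Lambda).
\]
For $A\subseteq\Lambda$, put
$\Phi(A)=\norm{(b_l)_{l\in A}}^2+\sum_{l\in A}n_l$.

\begin{lemma}\label{lem:graph}
Given $M,R\geq1$, there are $r$ and $L_0$ such that, whenever
$L\geq L_0\log m$, some graph $G$ has the following property. Every
configuration admits $r$-element sets $A,A'\subseteq\Lambda$ such that
\begin{enumerate}
\item the cells $c_l$, $l\in A$, form a clique;
\item $\norm{(a_l)_{l\in A'}}^2\leq4r$;
\item $\Phi(A)\leq\Phi(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\lceil r/M\rceil$. Since $h$ is bounded by a polynomial in $r$, we can
fix $r$ so large that $(r(h+1))^d2^{-d(d-1)/2}\leq1/4$. Include each
permitted edge independently with probability $1/2$. Fix a configuration and
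write $\ell=|\Lambda|$. For large $L_0$ we have $\ell\geq r$.

At most $r(h+1)$ cells meet the supports of the $a_l$ with $l$ in a given
$r$-set $A'$. Call $A'$ \emph{generic} if no $d$ of these cells form a
clique. Each cell meets at most one of the supports, so for generic $A'$,
\eqref{eq:linear} gives
\[
 \sum_{l\in A'}|a_l|_{v_\mu}^2\leq2r+2M(d-1)\leq4r.
\]
The proportion of $r$-sets which are not generic has mean at most $1/4$.
Changing all edges between two given blocks changes it by at most
$r^2/\ell^2$. By McDiarmid's inequality, more than half of the $r$-sets are
generic, except with probability $\exp(-\ell^2/(4r^4))$.

Next, condition on all edges other than those joining two of the cells
$c_l$. The norm of $(b_l)_{l\in A}$ depends only on the edges between cells
meeting the supports of these vectors, so $\Phi$ is now determined. Let
$\tau$ be the least number such that $\Phi\leq\tau$ on at least half of the
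$r$-sets. A given $r$-set shares two or more elements with a proportion at
most $r^4/(2\ell^2)$ of all $r$-sets. We can therefore greedily choose at
least $\ell^2/r^4$ sets with $\Phi\leq\tau$, any two sharing at most one
element. The events that these sets satisfy (i) are independent. Hence one of
them, say $A$, satisfies (i), except with probability
$\exp(-2^{-r^2}\ell^2/r^4)$.

More than half of the $r$-sets have $\Phi\geq\tau$. Outside the two
exceptional events, one of them is generic, and we take it as $A'$.

The failure probability is thus at most $2\exp(-c_1L^2)$, while the number of
configurations is at most $m^{C_1L}$, with $c_1,C_1>0$ depending only on $M$
and $R$. A union bound completes the proof when $L_0$ is large.
\end{proof}

\subsection{An obstruction for arbitrary bases}

\begin{proposition}\label{prop:obstruction}
Given $C,D\geq1$ and $0<\theta\leq1/2$, there are $M$, $r$ and $L_0$ such
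that, whenever $s\geq M$ and $L\geq L_0\log(Ls)$, the graph $G$ can be chosen
as follows. If $W$ is finite-dimensional and both $W$ and $W^*$ have property
$T(r,D)$, then $E\oplus_2W$ has no $C$-unconditional basis.
\end{proposition}

\begin{proof}
Choose $M$ with $M^{\theta/2}\geq540C^2D^2$, put $R=2C(1+M)^{1/2}$, and take
$r$, $L_0$ and $G$ from Lemma~\ref{lem:graph}.

Suppose that $(z_k)$ is a $C$-unconditional basis of $E\oplus_2W$. Extend its
coordinate functionals $z_k^*$ to $Z=X\oplus_2W$ by composing them with
$(I-Q)\oplus I_W$. For $\sup_k|\alpha_k|\leq1$, the multiplier
$T_\alpha x=\sum_k\alpha_kz_k^*(x)z_k$ has norm at most $2C$ on $Z$.

For finite families $x_l\in Z$, $y_l\in Z^*$ and arbitrary multipliers
$T_l$, the Cauchy--Schwarz and Khintchine inequalities give
\begin{equation}\label{eq:bilinear}
\begin{split}
 \sum_l|y_l(T_lx_l)|
 &\leq\sum_k\Bigl(\sum_l|z_k^*(x_l)|^2\Bigr)^{1/2}
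            \Bigl(\sum_l|y_l(z_k)|^2\Bigr)^{1/2}\\
 &\leq3\,\E\sum_k\Bigl|z_k^*\Bigl(\sum_l\eps_lx_l\Bigr)\Bigr|\,
            \Bigl|\sum_l\eps_l'y_l(z_k)\Bigr|\\
 &\leq6C\;\E\Bigl\|\sum_l\eps_lx_l\Bigr\|\;
            \E\Bigl\|\sum_l\eps_l'y_l\Bigr\|.
\end{split}
\end{equation}

A projection on $Z$ \emph{avoids} a cell $c$ if it has the form
$\one_\Omega\oplus I_W$ or $\one_\Omega\oplus0$, with
$\Omega\cap c=\emptyset$. Call $c$ \emph{good} if
\begin{equation}\label{eq:good}
 |y(T'JTx)|\leq1/5
\end{equation}
for all multipliers $T,T'$, all $J$ avoiding $c$, and all $x,y\in\K^m$
supported in $c$ with $|x|_2=|y|_2=1$.

\smallskip
\emph{Step 1: in some block, every cell is good.}
Otherwise, choose in each $B_l$ a cell $c_l$ and data $x_l,y_l,T_l,T_l',J_l$
violating \eqref{eq:good}. Write
\[
 \xi_l=J_lT_lx_l=(f_l,g_l)\in X\oplus_2W.
\]
Then $\norm{\xi_l}\leq R$, and $f_l$ vanishes on $c_l$. Let $a_l$ and $b_l$
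be proxies for $x_l$ and $f_l$, and put $n_l=\lfloor\norm{g_l}^2\rfloor$.

Draw an arrow from $l$ to $l'\neq l$ if $\supp b_l$ meets $B_{l'}$. All
out-degrees are at most $h$, so the underlying graph is $(2h+1)$-colourable.
A largest colour class $\Lambda$ gives a configuration. Take $A,A'$ from
Lemma~\ref{lem:graph}.

Let $v=v_\mu$ attain the norm of $(b_l)_{l\in A'}$, and put
\[
 S^2=\sum_{l\in A'}(|f_l|_v^2+\norm{g_l}^2).
\]
Then $\Phi(A')\leq S^2+r$. Choose $g_l^*\in W^*$ with
$g_l^*(g_l)=\norm{g_l}^2=\norm{g_l^*}^2$, and put
$y_l'=(v\overline{f_l},g_l^*)$. We have $y_l'\circ J_l=y_l'$, so
$S^2=\sum_{l\in A'}y_l'(T_lx_l)$. The dual norm of $X$ is at most
$|\cdot|_{1/v}$, and hence $\E\norm{\sum_{A'}\eps_ly_l'}\leq DS$. The $x_l$
are disjointly supported, so Lemmas~\ref{lem:proxy} and~\ref{lem:graph}(ii)
give $\norm{\sum_{A'}\eps_lx_l}^2\leq5r$. Thus \eqref{eq:bilinear} yields
$S^2\leq180C^2D^2r$.

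We transfer this estimate to $A$ using Lemma~\ref{lem:graph}(iii):
\[
 \norm{(f_l)_{l\in A}}^2+\sum_{l\in A}\norm{g_l}^2
 \leq\Phi(A)+2r\leq183C^2D^2r.
\]
By Lemma~\ref{lem:lattice}(ii) and the hypothesis on $W$, it follows that
$\E\norm{\sum_A\eps_l\xi_l}\leq18CD^2\sqrt r$. The cells $c_l$, $l\in A$,
form a clique, whose weight equals $(1+M)^\theta$ on their union. Hence
$\norm{\sum_A\eps_ly_l}\leq M^{-\theta/2}\sqrt r$ in $Z^*$. A second use of
\eqref{eq:bilinear} gives
\[
 \frac r5<\sum_{l\in A}|y_l(T_l'\xi_l)|\leq108C^2D^2M^{-\theta/2}r,
\]
contrary to the choice of $M$.

\smallskip
\emph{Step 2: no such block exists.}
Suppose that all cells contained in the block $B$ are good. For $i\in B$, put
$t_k(i)=z_k^*(e_i)z_k(i)$, where $z_k(i)$ is the $i$th coordinate of the
$X$-component of $z_k$. Then $\sum_kt_k(i)=1-1/s\geq1/2$. If $J$ deletes only
the coordinate $i$, then \eqref{eq:good} with $x=y=e_i$ reads
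\[
 \Bigl|\sum_k\alpha_k\alpha_k't_k(i)
 -\Bigl(\sum_k\alpha_kt_k(i)\Bigr)\Bigl(\sum_k\alpha_k't_k(i)\Bigr)\Bigr|
 \leq\frac15.
\]
Take $\alpha_k=\eps_k$ and $\alpha_k'=\zeta_k\eps_k$, with suitable fixed
unimodular $\zeta_k$, and average. This gives
$\sum_k|t_k(i)-t_k(i)^2|\leq1/5$. If all $|t_k(i)|$ were at most $1/2$, their
sum would be at most $2/5$. So there is an index $k(i)$ such that
$\tau_i=t_{k(i)}(i)$ satisfies $|\tau_i|>1/2$, and then
$|1-\tau_i|\leq2/5$.

The indices $k(i)$, $i\in B$, are distinct. Indeed, suppose that
$k(i)=k(j)=k$ with $i\neq j$. Take $T=T'$ to be the projection onto $z_k$,
take $J=\one_{\{j\}}\oplus0$, and put $x=y=e_i$. The left side of
\eqref{eq:good} is then $|\tau_i\tau_j|>1/4$, which is impossible.

Rescale the basis so that $z_{k(i)}^*(e_i)=1$; then $z_{k(i)}(i)=\tau_i$. The
restrictions to $B$ of the $s$ vectors $z_{k(i)}$ have mean zero, so they are
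linearly dependent. Choose scalars with $\sum_{i\in B}|\lambda_i|^2=1$ such
that $z=\sum_{i\in B}\lambda_iz_{k(i)}$ vanishes on $B$. If $J$ deletes only
the block $B$, then $Jz=z$. Put
\[
 x=\sum_{i\in B}\eps_i\lambda_ie_i,\qquad
 y=\sum_{i\in B}\eps_i'\overline{\lambda_i}e_i.
\]
Let $T$ and $T'$ multiply $z_{k(i)}$ by $\eps_i$ and $\eps_i'$ respectively,
and annihilate the other basis vectors. Then $\E[Tx]=z$, and so
\[
 \E\,y(T'JTx)=\E\,y(T'z)=\sum_{i\in B}|\lambda_i|^2\tau_i.
\]
The real part is at least $3/5$. This contradicts \eqref{eq:good} for the
cell $B$.
\end{proof}

\section{Local unconditional structure and Banach lattices}\label{sec:lust}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We choose the summands recursively. At stage $j$, take $D_j\geq2$ and
$0<\theta_j\leq1/2$ with
\[
 D_j\geq(1+M_i)^{1/2},\qquad\theta_j\leq1/r_i\qquad(i<j).
\]
Apply Proposition~\ref{prop:obstruction} with $C=j$, $D=D_j$ and
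$\theta=\theta_j$ to obtain $M_j$, $r_j$ and $L_{0,j}$. For a large integer
$s_j$, put $L_j=\lceil2L_{0,j}\log s_j\rceil$ and $m_j=L_js_j$. Once $s_j$ is
large enough, we have $L_j\leq s_j$, the proposition applies, $m_j\geq j$, and
\[
 \frac{M_j}{s_j}=\frac{M_jL_j}{m_j}
 \leq\min\Bigl\{\frac\rho2,\ \omega(m_j)\frac{\log m_j}{m_j}\Bigr\}.
\]
Let $X_j$, $Q_j$ and $E_j$ be the resulting objects. Put $P_j=I-Q_j$ for odd
$j$ and $P_j=Q_j$ for even $j$. Lemma~\ref{lem:lattice}(i) proves (i). The
first inequality in Lemma~\ref{lem:lattice}(iii) passes to $\ell_2$-sums by
Minkowski's inequality, which proves (ii).

We claim that $X_i$ and $X_i^*$ have property $T(r_j,D_j)$ whenever
$i\neq j$. For $i<j$, this follows from \eqref{eq:hilbertian}. For $i>j$, use
the second inequality in Lemma~\ref{lem:lattice}(iii). It also holds in
$X_i^*$, because the adjoint of $(x,y)\mapsto(x+y,x-y)$ is given by the same
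formula. Iterating it gives property $T(r_j,D)$ with
$D^2=2^{\theta_ir_j}\leq2$, and the claim follows. Consequently, if $W$ is a
quotient of a subspace of $(\bigoplus_{i\neq j}X_i)_2$, then $W$ and $W^*$
have property $T(r_j,D_j)$.

Let $Z$ be $PX$ or $(I-P)X$. For infinitely many $j$ we have
$Z=E_j\oplus_2Z_j$, where $Z_j\subseteq(\bigoplus_{i\neq j}X_i)_2$. Fix such
a $j$. A finite-dimensional $F$ with $E_j\subseteq F\subseteq Z$ equals
$E_j\oplus_2(F\cap Z_j)$, so it has no $j$-unconditional basis. Similarly, if
$E_j^*\subseteq F\subseteq Z^*$ and $F$ is finite-dimensional, then
$F^*=E_j\oplus_2W$, where $W=(F\cap Z_j^*)^*$ is a quotient of $Z_j$. Thus
$F^*$, and hence $F$, has no $j$-unconditional basis. We conclude that
$\chi_{\mathrm{DPR}}(Z)=\chi_{\mathrm{DPR}}(Z^*)=\infty$.

Finally, the identities of $Z$ and $Z^*$ factor through $X$ and $X^*$ with
constant at most $1+\rho/2$. Both of the latter spaces have $1$-unconditional
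bases, which gives the GL estimates.
\end{proof}

The same proof applies if $P_j=I-Q_j$ for all $j$. Thus the kernel of a
single averaging projection can fail DPR-lust, although its range is spanned
by a block basis.

\section{Projections below the critical rate}\label{sec:stability}

Throughout this section, $m\geq2$ and $P\neq0$ is a projection on $\K^m$.

\subsection{Reduction to weights}
The first lemma is an almost isometric counterpart, for projections, of the
weighted factorisation theorem of Kalton, Lorist and Weis
\cite[Chapter~2]{KLW}, which follows ideas of Rubio de Francia. The iteration
in the proof resembles one used by Belovs and Yolcu \cite{BY} in quantum
query complexity.

\begin{lemma}\label{lem:weights}
Let $0<\eta\leq1/2$ and let $N\geq1$ be an integer. Suppose that
$\norm P_{(2)}\leq\lambda=1+\eta^3/N$ on the lattice $X$. Let $\mathcal W$ be
the set of weights for which $P$ has norm at most $\nu=e^{1/N}$. Then
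$\mathcal W\neq\emptyset$, and
\[
 \inf_{w\in\mathcal W}|x|_w|y|_{1/w}\leq e^{4\eta}\norm x\norm y
\]
whenever $x\in PX$, $y\in X^*$ and $y\circ P=y$.
\end{lemma}

\begin{proof}
For a finite family $z=(z_l)$, write $|z|^2=\sum_l|z_l|^2$ and $Pz=(Pz_l)$.
The condition $w\in\mathcal W$ says that $\nu^2w-P^*wP$ is positive
semidefinite. A positive semidefinite matrix has the form
$Z=\sum_lz_lz_l^*$, and
\[
 \tr Z(P^*wP-\nu^2w)=\sum_iw_i\bigl(|Pz|^2-\nu^2|z|^2\bigr)(i).
\]
If no $w\geq0$ made $\nu^2w-P^*wP$ positive definite, separation would give
$z\neq0$ with $\nu^2|z|^2\leq|Pz|^2$. This is impossible, since
$\lambda<\nu$. So the constraint is strictly feasible, necessarily by a
weight.

Lagrange duality therefore provides a family $z$ such that, with
$b=|x|^2+|Pz|^2-\nu^2|z|^2$,
\[
 \inf_{w\in\mathcal W}\bigl(|x|_w^2+|y|_{1/w}^2\bigr)
 =\inf_{w>0}\sum_i\bigl(w_ib_i+|y_i|^2/w_i\bigr).
\]
The left side is nonnegative, so $b\geq0$, and the right side is
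$2\sum_i|y_i|\sqrt{b_i}$. This equals $2y(\xi)=2y(P\xi)$ for some $\xi$ with
$|\xi|^2=b$. It suffices to prove that $\norm{P\xi}\leq e^{4\eta}\norm x$.

Write $p=Pz$, and $[f]=\norm{f^{1/2}}$ for $f\geq0$. If $a\geq0$ and $g$ is a
finite sum of squared moduli of vectors in $PX$, then
\begin{equation}\label{eq:step}
 [g+a|P\xi|^2+a\nu^2|p|^2]
 \leq\lambda[g+a|\xi|^2+a\nu^2|z|^2]
 =\lambda[g+a|x|^2+a|p|^2].
\end{equation}
First discard the term $a|P\xi|^2$, and apply \eqref{eq:step} successively
with $a=\nu^{2N-2},\dots,\nu^2,1$. This gives
\[
 e\norm p=[\nu^{2N}|p|^2]
 \leq\lambda^N\bigl[Ne^2|x|^2+|p|^2\bigr]
 \leq e^{1/8}\bigl(e\sqrt N\norm x+\norm p\bigr),
\]
and hence $\norm p\leq2\sqrt N\norm x$. Next apply \eqref{eq:step} $k$ times
with $a=1$, using only $\nu\geq1$. We obtain
$[k|P\xi|^2]\leq\lambda^k[k|x|^2+|p|^2]$. For $k=\lceil N/\eta^2\rceil$, it
follows that
\[
 \norm{P\xi}\leq\lambda^k\bigl(\norm x+\norm p/\sqrt k\bigr)
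 \leq e^{2\eta}(1+2\eta)\norm x\leq e^{4\eta}\norm x.\qedhere
\]
\end{proof}

\subsection{A heat kernel embedding}
The next proof combines Davies's exponential tilting \cite{Da} with an
entropy argument of the kind used in \cite{BDKY}.

\begin{lemma}\label{lem:heat}
Let $(c_{ij})$ be a symmetric nonnegative $m\times m$ matrix, let $\sigma>0$,
and let $0<\eta\leq1$. There are vectors $h_1,\dots,h_m\in\R^m$ with
\[
 \sum_{i,j}c_{ij}|h_i-h_j|_2^2=O(m\sigma^2\eta^{-2}\log^2m)
\]
and the following property. If $\varphi\in\R^m$ satisfies
\begin{equation}\label{eq:slow}
 \sum_jc_{ij}\min\{1,(\varphi_i-\varphi_j)^2\}\leq\sigma^2
 \qquad(1\leq i\leq m),
\end{equation}
then $|h_i-h_j|_2\leq1$ implies $|\varphi_i-\varphi_j|\leq2\eta$.
\end{lemma}

\begin{proof}
Consider the continuous-time Markov chain with generator
$\Delta f(i)=\sum_jc_{ij}(f_j-f_i)$. Its transition matrix $p_t=e^{t\Delta}$
is symmetric. Put
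\[
 h_i^t=(\sqrt{p_t(i,z)})_{z=1}^m,\qquad
 \kappa=\frac{4\log(100m)}\eta,\qquad T=\frac\eta{100\sigma^2\kappa}.
\]
The entropy $-\sum_{i,z}p_t(i,z)\log p_t(i,z)$ lies in $[0,m\log m]$. Since
$(a-b)(\log a-\log b)\geq4(\sqrt a-\sqrt b)^2$, its derivative for $t>0$ is
at least $2\sum_{i,j}c_{ij}|h_i^t-h_j^t|_2^2$. Hence there is $t\in(0,T]$
with
\[
 \sum_{i,j}c_{ij}|h_i^t-h_j^t|_2^2\leq\frac{m\log m}{2T}.
\]
Fix this $t$ and put $h_i=h_i^t$. The first assertion holds.

Let $\varphi$ satisfy \eqref{eq:slow}, and run the chain from $i$ for time
$t$. Call a jump \emph{large} if the increment $d$ of $\varphi$ has
$|d|>1/\kappa$. The sum of $\min\{1,|d|\}$ over the large jumps has
expectation at most $t\kappa\sigma^2\leq\eta/100$. Except with probability
$1/50$, this sum is less than $\eta/2$, and then so is the sum of $|d|$ over
the large jumps.

Let $S$ be the sum of the other increments. Put
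$\psi_{ij}=\varphi_j-\varphi_i$ if this number has modulus at most
$1/\kappa$, and $\psi_{ij}=0$ otherwise. Then
$\E e^{\kappa S}=(e^{tH}\one)_i$, where $H$ has the diagonal of $\Delta$ and
off-diagonal entries $c_{ij}e^{\kappa\psi_{ij}}$. As $\psi$ is antisymmetric,
the symmetric part of $H$ is
\[
 \Delta+\bigl(c_{ij}(\cosh\kappa\psi_{ij}-1)\bigr)_{i,j}.
\]
The first matrix is negative semidefinite. The second is symmetric and
nonnegative, with row sums at most $\kappa^2\sigma^2$. Therefore
$\norm{e^{tH}}\leq e^{t\kappa^2\sigma^2}$ and
$\E e^{\kappa S}\leq\sqrt m\,e^{\kappa\eta/100}$. The same holds for $-S$, so
\[
 \mathbb P(|S|\geq\eta/2)\leq2\sqrt m\,e^{-\kappa\eta/4}\leq1/50.
\]

Thus $p_t(i,\cdot)$ gives mass at least $24/25$ to
$\{z:|\varphi_z-\varphi_i|<\eta\}$. If $|\varphi_i-\varphi_j|>2\eta$, these
sets for $i$ and $j$ are disjoint. The unit vectors $h_i,h_j$ then have inner
product at most $2/5$, so $|h_i-h_j|_2>1$.
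\end{proof}

\subsection{Localised bases}
We select a basis by the algorithm of Hough, Krishnapur, Peres and Vir\'ag
\cite{HKPV} for sampling determinantal processes. Given vectors
$h_i\in\R^m$ and an orthogonal projection $\Pi$ on $\K^m$, put
$\mathcal D(\Pi)=\sum_{i,j}|\Pi_{ij}|^2|h_i-h_j|_2^2$.

\begin{lemma}\label{lem:gram}
If $\Pi$ has rank $n\geq1$, there are an orthonormal basis $g_1,\dots,g_n$ of
its range and indices $i_1,\dots,i_n$ such that
\[
 \sum_{k=1}^n\sum_j|g_k(j)|^2|h_j-h_{i_k}|_2^2\leq(1+\log n)\mathcal D(\Pi).
\]
\end{lemma}

\begin{proof}
Choose $i$ with probability $\Pi_{ii}/n$, and put $g=\Pi e_i/\sqrt{\Pi_{ii}}$
and $\Pi'=\Pi-gg^*$. Then
\[
 \E\sum_j|g(j)|^2|h_j-h_i|_2^2=\mathcal D(\Pi)/n.
\]
We claim that $\E\mathcal D(\Pi')\leq\mathcal D(\Pi)$. The lemma then follows
by repeating the procedure with $\Pi'$, since the expected total is at most
$(1/n+\dots+1/2+1)\mathcal D(\Pi)$.

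It is enough to treat one coordinate $f$ of the map $i\mapsto h_i$, regarded
as a real diagonal matrix. Its contribution to $\mathcal D(\Pi)$ is $2U$,
where $U=\norm{(I-\Pi)f\Pi}_{\HS}^2$. We have
\[
 \norm{(I-\Pi')f\Pi'}_{\HS}^2=U-|(I-\Pi)fg|_2^2+|\Pi'fg|_2^2.
\]
Since $\E[gg^*]=\Pi/n$, the subtracted term has mean $U/n$. Moreover,
\[
 |\Pi'fg|_2^2\leq|\Pi(f-f_iI)g|_2^2=\frac{|\Pi f(I-\Pi)e_i|_2^2}{\Pi_{ii}},
\]
and the last expression has mean at most $U/n$. This proves the claim.
\end{proof}

\begin{proposition}\label{prop:common}
There are absolute constants $c_0,\eta_0>0$ with the following property.
Suppose that $0<\eta\leq\eta_0$, $\beta>0$ and
$m\beta^2\log^3m\leq c_0\eta^4$. Let $\mathcal W$ be a nonempty set of
weights for each of which $P$ has norm at most $\sqrt{1+\beta^2}$. Then
$P\K^m$ has a basis which is $(1+O(\eta))$-unconditional for all the norms
$|\cdot|_w$, $w\in\mathcal W$, simultaneously.
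\end{proposition}

\begin{proof}
After rescaling coordinates, we may assume that $\one\in\mathcal W$. Operator
norms in this proof are Euclidean. Let $\Pi$ be the orthogonal projection
onto the range of $P$, and let $n$ be its rank.

For $w\in\mathcal W$, put $\varphi=\frac12\log w$ and
$P_w=w^{1/2}Pw^{-1/2}$. Relative to its range and the orthogonal complement
of its range, a projection has the form
$\bigl(\begin{smallmatrix}I&A\\0&0\end{smallmatrix}\bigr)$ and has norm
$\sqrt{1+\norm A^2}$. Hence $P-\Pi$, $P-P^*$ and $P_w-P_w^*$ all have norm at
most $\beta$. With $\varrho=e^{\varphi_i-\varphi_j}$, direct calculation
gives
\[
 (P_w-P)_{ij}=(\varrho-1)P_{ij}
 =\frac{\varrho(P_w-P_w^*)_{ij}-(P-P^*)_{ij}}{\varrho+1}.
\]
Every row of $P_w-P$ therefore has Euclidean norm at most $2\beta$. In
particular,
\begin{equation}\label{eq:close}
 \norm{P_w-\Pi}\leq3\beta\sqrt m=O(\eta).
\end{equation}
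Since $\min\{1,|t|\}\leq2|e^t-1|$, we also have
\[
 |\Pi_{ij}|\min\{1,|\varphi_i-\varphi_j|\}
 \leq|(\Pi-P)_{ij}|+2|(P_w-P)_{ij}|.
\]
Thus $\varphi$ satisfies \eqref{eq:slow} with $c_{ij}=|\Pi_{ij}|^2$ and
$\sigma=5\beta$.

Apply Lemmas~\ref{lem:heat} and~\ref{lem:gram}. Let $V$ be the $m\times n$
matrix with columns $g_k$. Obtain $U$ from $V$ by setting to zero the entries
$(j,k)$ with $|h_j-h_{i_k}|_2>1$. The matrix $U$ does not depend on $w$, and
for small $c_0$,
\[
 \norm{U-V}^2\leq\norm{U-V}_{\HS}^2=O(m\beta^2\eta^{-2}\log^3m)\leq\eta^2.
\]

Fix $w\in\mathcal W$ and put $d_{jk}=\varphi_j-\varphi_{i_k}$. By
Lemma~\ref{lem:heat}, $|d_{jk}|\leq2\eta$ on the support of $U$. Recall
Bernstein's inequality: a finite exponential sum $F$ with frequencies in
$[-a,a]$ satisfies $\sup_\R|F'|\leq a\sup_\R|F|$. If a matrix $A$ is
supported on the support of $U$, then $(e^{\mathrm itd_{jk}}A_{jk})$ has norm
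$\norm A$ for all real $t$. Applying Bernstein's inequality to its bilinear
form gives $\norm{(d_{jk}A_{jk})}\leq2\eta\norm A$. Summing the exponential
series, we see that $U_w=(e^{d_{jk}}U_{jk})$ satisfies
\[
 \norm{U_w-U}\leq(e^{2\eta}-1)\norm U=O(\eta).
\]
Together with \eqref{eq:close} and $\Pi V=V$, this yields
\[
 \bigl\|w^{1/2}\,PU\,\diag(w_{i_k}^{-1/2})-V\bigr\|
 =\norm{P_wU_w-V}=O(\eta).
\]
Now $V$ is an isometry. For small $\eta_0$, the $n$ columns of $PU$ are
therefore a basis of $P\K^m$. After rescaling, they are
$(1+O(\eta))$-equivalent in $|\cdot|_w$ to an orthonormal basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $0<\eta\leq\min\{\eta_0,1/2\}$, put
$N=\lceil7m\log^3m/(c_0\eta^4)\rceil$, and suppose that
$\norm P_{(2)}\leq\lambda=1+\eta^3/N$. Take $\mathcal W$ from
Lemma~\ref{lem:weights}. Since $e^{2/N}\leq1+7/N$,
Proposition~\ref{prop:common} applies with $\beta^2=7/N$. Let $T$ be a
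multiplier of the resulting basis, with coefficients of modulus at most one.

Given $x\in PX$, choose a norming functional for $Tx$ and compose it with
$P$. We obtain $y$ with $y\circ P=y$, $\norm y\leq\lambda$ and
$y(Tx)=\norm{Tx}$. Then
\[
 \norm{Tx}\leq\inf_{w\in\mathcal W}|Tx|_w|y|_{1/w}
 \leq(1+O(\eta))\inf_{w\in\mathcal W}|x|_w|y|_{1/w}
 \leq(1+O(\eta))\norm x.
\]
Replacing $\eta$ by a small absolute multiple of itself completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For $a<1$, apply Theorem~\ref{thm:A} with $\omega(m)=m^{1-a}/\log m$. For
$a>1$, Theorem~\ref{thm:B} gives a $2$-unconditional basis of each nonzero
$P_jX_j$ for which $m_j$ exceeds a bound depending only on $a$. The remaining
ranges have bounded dimension, and hence uniformly unconditional bases. The
union of these bases is an unconditional basis of $(\bigoplus_jP_jX_j)_2$.
\end{proof}

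\end{document}
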